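\documentclass[reprint,aps,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\grad}{\bm{\nabla}}
\newcommand{\sgp}{\hat{\bm{\sigma}}\cdot\hat{\bm{\pi}}}
\begin{document}

\title{Magnetic Properties of Paramagnetic Molecules From an Exactly Conserved
Finite-Basis Current Density Including Spin--Orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetically induced current density is derived for open-shell molecules that is gauge invariant and divergence-free at every point in any finite Gaussian basis. Spin--orbit coupling and zero-field splitting are admitted to all orders and at any positive temperature, with the Pauli, zeroth-order regular, Douglas--Kroll--Hess or exact two-component Hamiltonian. The divergence of the London-orbital current is shown to be a sum of neutral atomic sources, and each source is cancelled by an explicit field centred on its atom. The corrected current is smooth, has Gaussian decay, and is the functional derivative of a finite-basis free energy that is invariant under general gauge transformations. Its magnetic moment gives exactly the analytic London-orbital magnetizability, including the Curie and Van Vleck terms. Its field at a distant nucleus obeys the point-dipole formula for the pseudocontact shift with that same magnetizability. Analytical examples show that the London-orbital current, its Poisson projection and a recent scalar relativistic spin current can instead produce a spurious inverse-square shielding. A variant of the construction also reproduces exactly the conventional London-orbital shielding and hyperfine tensors of all nuclei in the molecule.
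\end{abstract}
\maketitle

\section{Introduction}

The nuclear magnetic resonance shifts of a paramagnetic molecule depend on orbital motion, electron spin and the thermal population of low-lying states. The induced current density collects these effects in one vector field, whose integrals are the shielding, hyperfine and magnetizability tensors. Soncini introduced this description for open shells~\cite{soncini}. Summa, Coriani and Gomes~\cite{summa} recently added scalar relativistic effects through the zeroth-order regular approximation (ZORA)~\cite{zora}. Their working equations combine a non-relativistic orbital current with the Curie-weighted spin current of an unsplit multiplet. They omit the spin--orbit coupling (SOC) response and the zero-field splitting (ZFS), and the current is not conserved in a finite basis.

For the integrated properties, more general theories exist. Van den Heuvel and Soncini expressed the shielding as a derivative of the Helmholtz free energy~\cite{vdh}. Holzer and Franzke have developed an exact two-component (X2C) Kohn--Sham theory of all three tensors with SOC and London orbitals~\cite{holzer}. Lang \emph{et al.}~\cite{lang} showed that a gauge-invariant Hamiltonian leads to the classical long-distance relation between shielding and magnetizability~\cite{mcconnell}.

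The current density poses a further problem. London orbitals~\cite{london} remove the dependence on the gauge origin, but Epstein showed that they do not ensure current conservation~\cite{epstein}. This applies to both non-relativistic~\cite{gimic} and four-component~\cite{sulzer} currents. A magnetizability integrated from such a current retains an origin dependence, although a small one in large basis sets~\cite{lehtola}.

Two remedies are close to the present work. Monaco \emph{et al.}~\cite{monaco} remove the longitudinal part of a computed current by solving a Poisson equation. This leaves the induced magnetic field unchanged and, as shown below, can create an algebraic tail outside the molecule. Mahon, Muniz and Sipe~\cite{mahon} attach line integrals of the vector potential to orthogonal localized orbitals. For spinless independent electrons they obtain continuity under basis truncation, with part of the current carried by links between sites.

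Here we also attach a phase to each atom, but choose it so that the current is an explicit smooth field. In any finite Gaussian basis this current is conserved, localized, gauge invariant and exactly consistent with the analytic derivatives of the free energy. To our knowledge these properties have not previously been obtained together, even for closed shells. The derivation covers correlated states, SOC and ZFS, and it includes the Douglas--Kroll--Hess (DKH) and X2C Hamiltonians. As in Ref.~\cite{summa}, no $g$ or ZFS tensor has to be evaluated.

Section~\ref{theory} derives the current and the property tensors, and Sec.~\ref{working} gives working equations. Section~\ref{results} compares the result with earlier currents on solvable examples, and Sec.~\ref{concl} concludes. Technical proofs are collected in the Appendices. The work is entirely analytical.

\section{Theoretical Approach}
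\label{theory}

We use SI-based atomic units, so that $\mu_0/4\pi=c^{-2}$ and $\hat{\bm\pi}=-\ii\grad+\bm A$, and we set $g_{\rm e}=2$. Repeated Cartesian indices are summed. Integrals without a measure extend over $\mathbb R^3$. The nuclei are clamped at $\bm R_I$ and have finite size, so that their potential $V$ is smooth and is bounded together with its derivatives. A uniform field and a nuclear dipole have the potentials
\begin{align}
\bm A^{\bm B}&=\tfrac12\bm B\times\bm r,\\
\bm A_I^{\bm m}&=\frac1{c^2}\int\eta(y)\,
\frac{\bm m\times(\bm r-\bm R_I-\bm y)}{|\bm r-\bm R_I-\bm y|^3}\,d^3y ,
\end{align}
where $\eta$ is a smooth, normalized, spherical distribution confined to the nucleus.

Two classes of smooth functions are needed. A function is in $\mathcal P$ if it and each of its derivatives are polynomially bounded. It is in $\mathcal G$ if it and each of its derivatives are bounded by some Gaussian $Ce^{-\kappa r^2}$ with $\kappa>0$. Vector potentials and gauge functions are real and belong to $\mathcal P$, while basis functions belong to $\mathcal G$. This justifies the partial integrations and the differentiations under integral signs below.

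\subsection{Relativistic Formulation and Free Energy}

Let $\varphi_\mu$ be finitely many linearly independent two-component functions, each assigned to an atom ($\mu\in I$). Consider the integrals
\begin{equation}
\begin{split}
S_{\mu\nu}&=\langle\varphi_\mu|\varphi_\nu\rangle,\qquad
V_{\mu\nu}=\langle\varphi_\mu|V|\varphi_\nu\rangle,\\
T[f]_{\mu\nu}&=\langle\sgp\,\varphi_\mu|f|\sgp\,\varphi_\nu\rangle,\\
G_{\mu\nu\mu'\nu'}&=\langle\varphi_\mu|v_{\mu'\nu'}|\varphi_\nu\rangle .
\end{split}
\label{ints}
\end{equation}
Here $v_{\mu\nu}$ is the Coulomb potential of $\varphi_\mu^\dagger\varphi_\nu$, and $f$ runs over a finite set of fixed real functions in $\mathcal P$.

The Pauli kinetic energy is $T[\frac12]$. The ZORA kinetic energy, including all its SOC and Zeeman terms, is $T[\mathcal K]$ with $\mathcal K=c^2/(2c^2-V)$. A fixed model potential may replace $V$ in $\mathcal K$. With restricted magnetic balance~\cite{rmb} for the total vector potential, the Dirac matrix and its metric are built from $S$, $V$, $T[\frac12]$ and $T[V]$. The one-electron DKH and X2C matrices are therefore functions of these four arrays.

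We make two assumptions about the electronic structure model.
\begin{enumerate}
\item[(a)] Its free energy $F$ is a smooth real function of the integrals (\ref{ints}) near the values of interest.
\item[(b)] $F$ is unchanged when all functions of one atom are multiplied by the same constant phase.
\end{enumerate}
The principal example is
\begin{equation}
F=-k_BT\ln\sum_{n=1}^{M}e^{-E_n/k_BT},
\label{free}
\end{equation}
where the $E_n$ are the lowest $M$ eigenvalues of the full configuration interaction (FCI) matrix, and either $E_M<E_{M+1}$ or all states are included. The sum is a contour integral of the trace of the resolvent. It is therefore smooth whatever the degeneracies among the $M$ states. Condition (b) holds because rephasing is a change of basis.

Generalized Hartree--Fock (GHF) energies also qualify, as does Eq.~(\ref{free}) with state-averaged multiconfigurational energies. In these cases (a) follows from the implicit function theorem whenever the Hessian in the non-redundant parameters is invertible.

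The relaxed density matrices are defined by
\begin{equation}
\begin{split}
dF={}&\operatorname{Tr}\Big(D\,dV-W\,dS+\sum_f D[f]\,dT[f]\Big)\\
&+\tfrac12\sum\Gamma_{\mu\nu\mu'\nu'}\,dG_{\mu\nu\mu'\nu'},
\end{split}
\label{dens}
\end{equation}
with $D$, $W$ and $D[f]$ Hermitian, and with $\Gamma$ sharing the symmetries of $G$. These are the usual quantities of analytic derivative theory. For X2C they contain the response of the decoupling transformation~\cite{cheng}.

Varying the functions and the vector potential independently in Eq.~(\ref{ints}) gives
\begin{equation}
\delta F=2\Re\sum_\mu\langle\delta\varphi_\mu|\mathcal R_\mu\rangle-\int\bm j\cdot\delta\bm A ,
\label{var}
\end{equation}
where
\begin{align}
\bm j={}&-2\sum_f f\,\Re\sum_{\mu\nu}D[f]_{\nu\mu}\,
\varphi_\mu^\dagger\hat{\bm\sigma}\,(\sgp)\varphi_\nu ,
\label{bare}\\
\mathcal R_\mu={}&\sum_\nu\Big[D_{\nu\mu}V-W_{\nu\mu}
+\sum_fD[f]_{\nu\mu}\,\sgp\,f\,\sgp\nonumber\\
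&\qquad+\sum_{\mu'\nu'}\Gamma_{\mu\nu\mu'\nu'}v_{\mu'\nu'}\Big]\varphi_\nu .
\label{resid}
\end{align}
Both belong to $\mathcal G$. The field $\bm j$ is the uncorrected current. For ZORA, the product rule of the Pauli matrices gives
\begin{equation}
\bm j=-2\mathcal K\Big[\Re\sum_{\mu\nu}D_{\nu\mu}\varphi_\mu^\dagger\hat{\bm\pi}\varphi_\nu+\grad\times\bm Q\Big],
\label{zoraj}
\end{equation}
with $\bm Q$ the spin density, as in Ref.~\cite{summa}. For DKH and X2C, Eq.~(\ref{bare}) includes the one-electron picture change. The residuals $\mathcal R_\mu$ vanish when $F$ is stationary under arbitrary changes of the basis functions.

\subsection{Atomic Sources of the Uncorrected Current}

Every integral in Eq.~(\ref{ints}) is invariant under the joint substitution $\bm A\to\bm A+\grad\lambda$, $\varphi_\mu\to e^{-\ii\lambda}\varphi_\mu$. Inserting its infinitesimal form into Eq.~(\ref{var}), we find
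\begin{equation}
\grad\cdot\bm j=\sum_Iq_I,\qquad
q_I=2\Im\sum_{\mu\in I}\varphi_\mu^\dagger\mathcal R_\mu .
\label{sources}
\end{equation}
If each atom is instead given its own phase, $\delta\varphi_\mu=-\ii\,\delta\Lambda_I\varphi_\mu$ for $\mu\in I$, then
\begin{equation}
\delta F=-\int\bm j\cdot\delta\bm A-\sum_I\int q_I\,\delta\Lambda_I .
\label{varphase}
\end{equation}
Taking $\delta\bm A=0$ and constant $\delta\Lambda_I$, we obtain from (b)
\begin{equation}
\int q_I=0\qquad\text{for every atom }I.
\label{neutral}
\end{equation}
The violation of continuity is thus a sum of localized sources that are separately neutral. It can be repaired one atom at a time.

\subsection{Gauge-Covariant Atomic Orbitals}

Fix an atom $I$ and an exponent $\gamma>0$, which may depend on the atom. Put $\bm x=\bm r-\bm R_I$ and $w(\bm x)=(\gamma/\pi)^{3/2}e^{-\gamma x^2}$. For $0\le t\le1$, Mehler's averaging operator~\cite{bgl} is
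\begin{equation}
(\mathcal U_th)(\bm x)=\int w(\bm y)\,h\big(t\bm x+\sqrt{1-t^2}\,\bm y\big)\,d^3y .
\label{mehler}
\end{equation}
For $t<1$ its transpose is
\begin{equation}
(\mathcal U_t^*h)(\bm x)=\int w\!\left(\frac{\bm x-t\bm y}{\sqrt{1-t^2}}\right)\frac{h(\bm y)\,d^3y}{(1-t^2)^{3/2}} .
\label{mehlerT}
\end{equation}
We associate a phase with each vector potential, and a vector field with each source, by
\begin{align}
\Lambda_I[\bm A]&=\int_0^1\Big(\bm x-\frac{\grad}{2\gamma}\Big)\cdot\mathcal U_t\bm A\;dt,
\label{phase}\\
\bm k_I[q]&=\int_0^1\mathcal U_t^*\Big(\bm x\,q+\frac{\grad q}{2\gamma}\Big)dt .
\label{kfield}
\end{align}
Appendix~\ref{appA} proves that $\Lambda_I$ maps $\mathcal P$ into $\mathcal P$, that $\bm k_I$ maps $\mathcal G$ into $\mathcal G$, and that
\begin{align}
\Lambda_I[\grad\lambda]&=\lambda-\int w\lambda ,\label{P1}\\
\Lambda_I[\bm A^{\bm B}]&=\tfrac12(\bm B\times\bm R_I)\cdot\bm r,\qquad
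\Lambda_I[\bm A_I^{\bm m}]=0,\label{P2}\\
\int q\,\Lambda_I[\bm A]&=\int\bm k_I[q]\cdot\bm A,\label{P3}\\
\grad\cdot\bm k_I[q]&=-q+w\int q .\label{P4}
\end{align}
The phase $\Lambda_I[\bm A]$ minimizes $\int w|\bm A-\grad\Lambda|^2$ (Appendix~\ref{appB}). It is an atom-by-atom counterpart of Rebane's variational choice of gauge~\cite{rebane}. As $\gamma\to\infty$ it tends to the straight-line integral of $\bm A$, a phase of the kind used in Ref.~\cite{mahon}. A finite $\gamma$ is what guarantees a smooth current.

From an ordinary Gaussian spinor basis $\varphi_\mu^0$ we now form
\begin{equation}
\varphi_\mu=e^{-\ii\Lambda_I[\bm A]}\varphi_\mu^0,\qquad\mu\in I,
\label{dressed}
\end{equation}
and denote the resulting free energy by $F[\bm A]$. By Eq.~(\ref{P1}), a gauge transformation multiplies these functions by the common factor $e^{-\ii\lambda}$ and by one constant phase per atom. Condition (b) then gives
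\begin{equation}
F[\bm A+\grad\lambda]=F[\bm A]\qquad\text{for all }\lambda\in\mathcal P .
\label{inv}
\end{equation}
By Eq.~(\ref{P2}), the functions (\ref{dressed}) are exactly the London orbitals when $\bm A=\bm A^{\bm B}$.

\subsection{Current Density Formulations}

The phase is linear in $\bm A$, so that $\delta\Lambda_I=\Lambda_I[\delta\bm A]$. Equations (\ref{varphase}) and (\ref{P3}) give the central result,
\begin{equation}
\boxed{\;\delta F=-\int\bm J\cdot\delta\bm A,\qquad
\bm J=\bm j+\sum_I\bm k_I[q_I].\;}
\label{main}
\end{equation}
For every finite basis and every model satisfying (a) and (b), this current has the following properties.
\begin{enumerate}
\item[(i)] \emph{Conservation.} Equations (\ref{sources}), (\ref{neutral}) and (\ref{P4}) give $\grad\cdot\bm J=0$ at every point. The current through a surface depends only on its boundary.
\item[(ii)] \emph{Gauge invariance.} Differentiation of Eq.~(\ref{inv}) shows that $\bm J$ is the same for $\bm A$ and $\bm A+\grad\lambda$.
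\item[(iii)] \emph{Localization.} $\bm J\in\mathcal G$. If $q_I=O(e^{-\kappa x^2})$, its correction is $O(e^{-\min(\kappa,\gamma)x^2})$ by Appendix~\ref{appA}.
\item[(iv)] \emph{Exact magnetic moment.} In a uniform field, the choice $\delta\bm A=\frac12\delta\bm B\times\bm r$ gives
\begin{equation}
\frac12\int\bm r\times\bm J=-\frac{\partial F^{\rm L}}{\partial\bm B},
\label{moment}
\end{equation}
where $F^{\rm L}$ is the conventional London-orbital free energy.
\end{enumerate}
No expansion in the field, the SOC or $1/T$ has been made. Field derivatives of $\bm j$ and $q_I$ obey Gaussian bounds locally uniformly in $\bm B$. Properties (i)--(iii) therefore pass to the current density tensor $\mathcal J_\alpha^{B_\beta}=\partial J_\alpha/\partial B_\beta|_{\bm B=0}$.

To display the temperature dependence, let the $E_n$ of Eq.~(\ref{free}) be the eigenvalues of a Hermitian $M\times M$ matrix $\mathsf H$ that depends smoothly on the integrals. Its spectrum is assumed to satisfy (b) and, by time reversal, to be even in $\bm A$. For FCI in a Kramers-paired basis, $\mathsf H$ is the Hamiltonian in a smooth orthonormal frame of the $M$ states.

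The derivation of Eq.~(\ref{main}) used only (a). It can be applied to the real and imaginary parts of each element of $\mathsf H$, and it defines a Hermitian current matrix through $\delta\mathsf H=-\int\hat{\bm J}\cdot\delta\bm A$. Then
\begin{equation}
\bm J=\operatorname{Tr}\big(e^{(F-\mathsf H)/k_BT}\hat{\bm J}\big),\quad
\hat{\bm\mu}\equiv-\frac{\partial\mathsf H}{\partial\bm B}=\frac12\int\bm r\times\hat{\bm J}.
\end{equation}
We differentiate the matrix exponential in the field-free eigenbasis and use $\partial F/\partial\bm B=0$ at zero field. With $p_n=e^{(F-E_n)/k_BT}$ this yields
\begin{equation}
\mathcal J_\alpha^{B_\beta}=\sum_np_n\Big(\frac{\partial\hat J_\alpha}{\partial B_\beta}\Big)_{nn}
+\sum_{nl}C_{nl}\,(\hat J_\alpha)_{nl}(\hat\mu_\beta)_{ln},
\label{thermal}
\end{equation}
\begin{equation}
C_{nl}=\begin{cases}(p_n-p_l)/(E_l-E_n),&E_n\ne E_l,\\ p_n/k_BT,&E_n=E_l.\end{cases}
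\end{equation}
The thermal weights are those of Van Vleck theory and of Ref.~\cite{vdh}. Equal energies give the Curie terms, and unequal energies account for ZFS and low-lying excited states. The new feature is that the sum (\ref{thermal}) satisfies (i)--(iii) in a finite basis.

The spin tensor of Ref.~\cite{summa} follows from three approximations to the Curie term. One takes an unsplit pure-spin multiplet, replaces $\hat{\bm\mu}$ by $-\hat{\bm S}$, and replaces $\hat{\bm J}$ by the spin part of Eq.~(\ref{zoraj}). The trace over the multiplet then supplies the factor $-S(S+1)/3k_BT$.

\subsubsection{Nuclear Magnetic Shielding Tensor}

Setting $\delta\bm A=\bm A_I^{\delta\bm m}$ in Eq.~(\ref{main}) and differentiating with respect to the field, we obtain
\begin{equation}
\sigma^I_{\alpha\beta}=\frac{\partial^2F}{\partial m_\alpha\partial B_\beta}
=-\int\frac{\partial A^{\bm m}_{I,\delta}}{\partial m_\alpha}\,\mathcal J_\delta^{B_\beta}.
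\label{shield}
\end{equation}
The Biot--Savart integral of the conserved current is therefore an exact derivative of the free energy. The point-dipole limit of the nucleus may be taken in this integral because the current is smooth.

Now place a probe nucleus, carrying no basis functions, at a distant point $R\bm n$ with $|\bm n|=1$. Properties (i), (iii) and (iv) imply (Appendix~\ref{appC})
\begin{equation}
\sigma_{\alpha\beta}=-\frac{(3n_\alpha n_\delta-\delta_{\alpha\delta})\,\chi_{\delta\beta}}{c^2R^3}+O(R^{-4}),
\label{pcs}
\end{equation}
where $\bm\chi$ is the analytic London-orbital magnetizability at the same temperature and in the same basis. The leading isotropic shift is $(\bm n\cdot\bm\chi\bm n-\chi_{\rm iso})/c^2R^3$. This extends the pseudocontact relation of Refs.~\cite{mcconnell,lang} to arbitrary finite basis sets.

\subsubsection{Nuclear Hyperfine Coupling Tensor}

Within a degenerate level, each element of $\hat{\bm J}$ is conserved separately. To see this, note that Eqs.~(\ref{sources}) and (\ref{P4}) give $\grad\cdot\hat{\bm J}=\sum_Iw_I\int\hat q_I$, where $w_I$ is the weight of atom $I$. By Eq.~(\ref{varphase}), $-\int\hat q_I$ is the derivative of $\mathsf H$ with respect to a constant phase on that atom. The eigenvalues of its block within a level are the first-order energy shifts, and these vanish by (b). The block is Hermitian, so it is zero.

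For a Kramers doublet the block of $\hat{\bm J}$ is also traceless, since the sum of the two energies is even in $\bm A$. We may thus write $\hat J_\alpha=\mathcal J_\alpha^{S_\beta}\tilde S_\beta$ in terms of a pseudospin. For a nucleus with $\bm m=g_I\mu_N\bm I$, the hyperfine tensor in energy units and the $g$ tensor are
\begin{align}
A^I_{\alpha\beta}&=-g_I\mu_N\int\frac{\partial A^{\bm m}_{I,\delta}}{\partial m_\alpha}\,\mathcal J_\delta^{S_\beta},\label{hfc}\\
g_{\alpha\beta}&=-\epsilon_{\alpha\tau\delta}\int r_\tau\,\mathcal J_\delta^{S_\beta}.
\end{align}
Both are integrals of the same three conserved fields, which include the orbital current induced by SOC.

\subsubsection{Magnetizability Tensor}

Differentiation of Eq.~(\ref{moment}) gives
\begin{equation}
\chi_{\alpha\beta}=\frac12\epsilon_{\alpha\tau\delta}\int r_\tau\,\mathcal J_\delta^{B_\beta}
=-\frac{\partial^2F^{\rm L}}{\partial B_\alpha\partial B_\beta}.
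\label{chi}
\end{equation}
The integral is automatically symmetric and independent of the origin.

We can also identify what the uncorrected current misses. Let $\bm d_I=\int\bm r\,q_I$. Applying Eq.~(\ref{P3}) to a constant potential and to $\bm A^{\bm B}$, and using $\int\bm J=0$, we find
\begin{equation}
\int\bm j=-\sum_I\bm d_I,\quad
\int\bm r\times(\bm J-\bm j)=\sum_I\bm R_I\times\bm d_I .
\label{defect}
\end{equation}
The missing moment is a magnetic analogue of the Pulay force~\cite{pulay}, and the fields $\bm k_I$ distribute it in space.

\subsection{Retaining the Conventional Nuclear Tensors}
\label{variant}

Equations (\ref{shield}) and (\ref{hfc}) differ from the conventional London-orbital values because a nuclear dipole now induces phases on the other atoms. The conventional values can be retained without losing any of (i)--(iv).

Choose a smooth function $u_I$, spherical about $\bm R_I$ and supported in a ball that meets no other nucleus. Let it equal $3c^2/8\pi$ on nucleus $I$ and have zero integral. Define
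\begin{equation}
\bm m_I[\bm A]=\int u_I\,\grad\times\bm A .
\end{equation}
This functional vanishes for gradients and for uniform fields. It also vanishes for the dipole of another nucleus, by the mean value theorem, since that field is harmonic in the ball. The spherical average of $\grad\times\bm A_I^{\bm m}$ about $\bm R_I$ is $(8\pi/3c^2)\eta\bm m$, so that $\bm m_I[\bm A_I^{\bm m}]=\bm m$.

In the phases of Eq.~(\ref{dressed}), now replace $\bm A$ by $\bm A-\sum_I\bm A_I^{\bm m_I[\bm A]}$. Equation (\ref{inv}) still holds. For a uniform field together with any nuclear dipoles, the basis consists exactly of London orbitals. Repeating the step that led to Eq.~(\ref{main}) gives the current
\begin{equation}
\bm J'=\bm j+\sum_I\big[\bm k_I-\grad\times(u_I\bm b_I)\big],
\label{Jprime}
\end{equation}
where $\bm b_I$ is defined by $\bm b_I\cdot\bm m=\sum_{I'}\int\bm k_{I'}\cdot\bm A_I^{\bm m}$.

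The added terms are smooth, compactly supported curls with zero magnetic moment, so $\bm J'$ satisfies (i)--(iv). Its free energy coincides with the conventional one as a function of $\bm B$ and of all the nuclear dipoles. Hence a single conserved, localized current reproduces exactly the London-orbital magnetizability and all nuclear shieldings of the model. The corresponding current matrix reproduces its hyperfine tensors.

\section{Working Equations at Self-Consistent and Correlated Levels of Theory}
\label{working}

\subsection{Density Matrices and Sources}

The property tensors require the current only at $\bm m=0$. No integrals over the general functions (\ref{dressed}) are therefore needed. The input consists of the London-orbital density matrices of Eq.~(\ref{dens}) and their first derivatives with respect to the three components of $\bm B$. The correction involves no further response equation.

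For GHF with the Pauli or ZORA Hamiltonian, let $\psi_i$ be the occupied canonical spinors and $\psi_{iI}$ the part of $\psi_i$ expanded on atom $I$. Inserting the GHF density matrices into Eq.~(\ref{resid}) gives
\begin{equation}
q_I=2\Im\sum_i^{\rm occ}\psi_{iI}^\dagger\,(\hat{\mathcal F}-\varepsilon_i)\psi_i ,
\label{qscf}
\end{equation}
where $\hat{\mathcal F}$ is the Fock operator in real space. Neutrality is then a consequence of the Roothaan equations. The same formula holds for a Kohn--Sham functional of the charge and spin densities, provided that its potential is regular enough for $q_I\in\mathcal G$.

One determinant gives the conserved current of one state. The thermal tensor (\ref{thermal}) requires a model of the whole populated manifold, such as a multiconfigurational one.

\subsection{Evaluation of the Correction}

The operator (\ref{mehlerT}) maps Gaussians to Gaussians:
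\begin{equation}
\begin{split}
\mathcal U_t^*e^{-\kappa|\bm x-\bm P|^2}&=\Big(\frac{\kappa_t}{\kappa}\Big)^{3/2}e^{-\kappa_t|\bm x-t\bm P|^2},\\
\frac1{\kappa_t}&=\frac{t^2}{\kappa}+\frac{1-t^2}{\gamma}.
\end{split}
\label{gauss}
\end{equation}
Polynomial prefactors follow by differentiation with respect to $\bm P$. For a source expanded in Gaussians, only the integral over $t$ remains, and its integrand is smooth on $[0,1]$. The Coulomb and ZORA factors in $q_I$ can be treated by a Gaussian expansion or by quadrature. Continuity then holds to the accuracy of that step, whatever the quality of the orbital basis.

\section{Results and Discussion}
\label{results}

Two one-electron radicals show that the correction removes actual defects of the existing currents.

\subsection{Orbital Current of a Two-Centre Radical}

Take the Pauli Hamiltonian of a diatomic with one function $g_I=e^{-\zeta_I|\bm r-\bm R_I|^2}$ per atom and spin. Put the origin at the bond midpoint, let $\bm L=\bm R_1-\bm R_2$, and choose $\bm B\perp\bm L$. Write the normalized real ground orbital as $\psi=c_1g_1+c_2g_2$, with energy $E$ and $c_1c_2\ne0$. The spin current is a curl and can be left aside.

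The first-order London matrix elements vanish by reflection symmetry, so the coefficients do not change at first order. Equation (\ref{bare}) gives
\begin{equation}
\begin{split}
\bm j={}&-\tfrac12\psi\sum_Ic_Ig_I\,\bm B\times(\bm r-\bm R_I)\\
&-\tfrac12c_1c_2\,[(\bm B\times\bm L)\cdot\bm r]\,(g_1\grad g_2-g_2\grad g_1).
\end{split}
\end{equation}
By the Gaussian product rule, the two lines contribute equally to the net current
\begin{equation}
\bm N\equiv\int\bm j=-c_1c_2S_{12}\,\frac{\zeta_1-\zeta_2}{\zeta_1+\zeta_2}\,\bm B\times\bm L .
\label{net}
\end{equation}
For unequal exponents $\bm N\ne0$. The magnetic moment of $\bm j$ then depends on the origin. The induced field at $R\bm n$ begins with $\bm N\times\bm n/c^2R^2$, so the conventional shielding violates Eq.~(\ref{pcs}) already in its power of $R$.

A vanishing net current is not sufficient either. For a homonuclear molecule with $\zeta_1=\zeta_2=\zeta$ and field-free Hamiltonian $\hat h$, Eq.~(\ref{qscf}) gives
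\begin{equation}
q_1=c_1c_2\,[(\bm B\times\bm L)\cdot\bm r]\;g_1(\hat h-E)g_2 .
\end{equation}
Let $\xi$ be the coordinate along $\bm B\times\bm L$ and put $X=\int\xi^2g_1(\hat h-E)g_2$. Then $\bm d_1=-\bm d_2=c_1c_2X\,\bm B\times\bm L$. By Eq.~(\ref{defect}), the analytic magnetizability and the one integrated from $\bm j$ differ by
\begin{equation}
\chi_\perp-\chi_\perp[\bm j]=\tfrac12c_1c_2L^2X .
\end{equation}
This is not identically zero. At large $L$ the kinetic term dominates, and $X=-\frac18\zeta L^2S_{12}[1+O(L^{-2})]$. Neither defect occurs for $\bm J$.

\subsection{Spin Current With Scalar Relativistic Effects}

The spin current of Ref.~\cite{summa} is $-2\mathcal K\grad\times\bm Q$. Its divergence, $-2\grad\mathcal K\cdot\grad\times\bm Q$, vanishes for a spherical atom but in general not for a molecule.

Let one electron occupy a normalized $s$ Gaussian $g$ on nucleus 1, in the presence of a second nucleus. The Curie-law spin density is $\bm Q=-g^2\bm B/4k_BT$, and hence
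\begin{equation}
\bm N=\frac{\bm v\times\bm B}{2k_BT},\qquad\bm v=\int\mathcal K\,\grad g^2 .
\end{equation}
Compare two points related by reflection in the plane through nucleus 1 normal to the bond. The potential, and with it $\mathcal K$, is strictly lower at the point nearer to nucleus 2. Thus $\bm v$ is nonzero and points towards that nucleus. The isotropic spin shielding at a distant point is
\begin{equation}
\sigma_{\rm iso}=-\frac{\bm v\cdot\bm n}{3c^2k_BT\,R^2}+O(R^{-3}).
\end{equation}
The coefficient is small for light atoms. Nevertheless, this term has the Curie temperature dependence and decays more slowly than a pseudocontact shift. Equation (\ref{pcs}) shows that it is absent for $\bm J$, even in this minimal basis.

\subsection{Comparison With Poisson Projection}

The projection of Ref.~\cite{monaco} replaces $\bm j$ by $\bm j_T=\bm j-\grad\phi$, where $\nabla^2\phi=\grad\cdot\bm j$. The two currents have the same curl and the same Biot--Savart field. Both inverse-square terms found above therefore survive.

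Moreover, $\grad\cdot\bm j$ has zero integral and dipole moment $-\bm N$. The multipole expansion of $\phi$ gives
\begin{equation}
\bm j_T(R\bm n)=\frac{3\bm n(\bm n\cdot\bm N)-\bm N}{4\pi R^3}+O(R^{-4}).
\end{equation}
For $\bm N\neq0$ the projected current flows far outside the electron cloud, and its moment integral is not absolutely convergent. By Amp\`ere's law, $\bm j_T$ is the only conserved current with the same induced field as $\bm j$. A repair that is also localized must then change the induced field somewhere, as Eq.~(\ref{main}) does.

\subsection{Size of the Correction and Accuracy}

When the derivatives of $q_I$ through first order are $O(e^{-\kappa x^2})$ and $\gamma<2\kappa$, the field $\bm k_I$ is the smallest one that cancels $q_I$, in the norm appearing in the bound
\begin{equation}
\int\frac{|\bm k_I|^2}{w}\le\frac1{2\gamma}\int\frac{q_I^2}{w}.
\label{bound}
\end{equation}
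The constant is optimal (Appendix~\ref{appB}). The correction is linear in the residuals, and $\bm J=\bm j$ when they vanish.

More can be said if $F$ is invariant under all invertible linear transformations of the basis, as in GHF and FCI. Equation (\ref{var}) then gives $\langle\varphi_\nu|\mathcal R_\mu\rangle=0$. With $\Pi$ the projector onto the basis, Eq.~(\ref{P3}) becomes
\begin{equation}
\int\bm k_I\cdot\bm A=2\Im\sum_{\mu\in I}\big\langle(1-\Pi)\Lambda_I[\bm A]\varphi_\mu\big|\mathcal R_\mu\big\rangle .
\end{equation}
The effect on an integrated property is thus bilinear in two measures of basis incompleteness. Appendix~\ref{appD} shows in addition that, for variational Pauli and ZORA states, the errors of $\bm\sigma$ and $\bm\chi$ are quadratic in the errors of the states and their field derivatives.

Some limitations remain. Pointwise values of $\bm J$, and the tensors (\ref{shield}) and (\ref{hfc}), depend on $\gamma$ through the residuals. The magnetizability, the $g$ tensor, the leading term of Eq.~(\ref{pcs}) and the nuclear tensors obtained from $\bm J'$ do not. Near-linear dependence in the basis can make individual sources large. Conservation also does not remove correlation errors, and we make no claim that Eq.~(\ref{shield}) is numerically more accurate than the conventional value for nuclei close to the paramagnetic centre.

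\section{Conclusions}
\label{concl}

The current density description of paramagnetic molecules has been extended from scalar relativistic Curie theory to arbitrary SOC, ZFS and temperature, in a form that conserves charge exactly in finite basis sets. The construction rests on the separate neutrality of the atomic sources and on a gauge-covariant phase that reduces to London's in a uniform field.

The current (\ref{main}) is smooth and localized. It integrates to the analytic magnetizability and has the correct pseudocontact limit. Its variant (\ref{Jprime}) also leaves the conventional shielding and hyperfine tensors unchanged. Both are built from London-orbital density matrices and their field derivatives. A numerical implementation, including a study of the choice of $\gamma$, remains to be carried out.

\appendix

\section{Properties of the Atomic Phase and Current}
\label{appA}

\emph{Regularity.} Equation (\ref{mehler}) gives $\grad\mathcal U_th=t\,\mathcal U_t\grad h$. Polynomial bounds on $h$ and its derivatives therefore pass to $\mathcal U_th$ uniformly in $t$, and $\Lambda_I[\bm A]\in\mathcal P$.

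Next let $|h|\le Ce^{-\kappa x^2}$. The kernel of $\mathcal U_t^*$ is positive, and $\kappa_t$ in Eq.~(\ref{gauss}) lies between $\kappa$ and $\gamma$. Hence
\begin{equation}
|\mathcal U_t^*h|\le C\max(1,\gamma/\kappa)^{3/2}\,e^{-\min(\kappa,\gamma)x^2}.
\end{equation}
For derivatives with $t\ge\frac12$, use $\grad\mathcal U_t^*h=t^{-1}\mathcal U_t^*\grad h$ repeatedly. For $t\le\frac12$, differentiate the kernel. Each of its derivatives is bounded, uniformly in $t$, by a multiple of the kernel with $\gamma$ replaced by $\gamma/2$. All derivatives of $\mathcal U_t^*h$ thus have Gaussian bounds uniform in $t$ when $h\in\mathcal G$, and $\bm k_I[q]\in\mathcal G$.

The rate in (iii) follows by applying the displayed bound to $h=\bm xq+\grad q/2\gamma$. The hypothesis $q=O(e^{-\kappa x^2})$ is understood there to include $\bm xq$ and $\grad q$. For a Gaussian basis this holds for any $\kappa$ below the smallest sum of exponents occurring in $q_I$.

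\emph{Gradients.} For $t<1$, differentiate Eq.~(\ref{mehler}) with respect to $t$ and integrate by parts using $\bm yw=-\grad w/2\gamma$. This gives
\begin{equation}
\begin{split}
\frac{d}{dt}\mathcal U_t\lambda&=\bm x\cdot\mathcal U_t\grad\lambda-\frac t{2\gamma}\mathcal U_t\nabla^2\lambda\\
&=\Big(\bm x-\frac{\grad}{2\gamma}\Big)\cdot\mathcal U_t\grad\lambda .
\end{split}
\end{equation}
Since $\mathcal U_1\lambda=\lambda$ and $\mathcal U_0\lambda=\int w\lambda$, integration over $t$ proves Eq.~(\ref{P1}).

\emph{Azimuthal fields.} Let $\bm A=h(|\bm x|)\,\bm b\times\bm x$ with $\bm b$ constant. Reflection in a plane through the atom containing $\bm b$ reverses this field, and $\Lambda_I$ commutes with such reflections. Hence $\Lambda_I[\bm A]$ vanishes on the plane. Every point lies on such a plane, so $\Lambda_I[\bm A]=0$. This applies to $\bm A_I^{\bm m}$ and to the first term of
\begin{equation}
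\bm A^{\bm B}=\tfrac12\bm B\times\bm x+\grad\big[\tfrac12(\bm B\times\bm R_I)\cdot\bm x\big].
\end{equation}
Applying Eq.~(\ref{P1}) to the second term and noting that $(\bm B\times\bm R_I)\cdot\bm R_I=0$ proves Eq.~(\ref{P2}).

\emph{Duality and divergence.} A partial integration gives
\begin{equation}
\int q\,\Lambda_I[\bm A]=\int_0^1dt\int\Big(\bm xq+\frac{\grad q}{2\gamma}\Big)\cdot\mathcal U_t\bm A .
\end{equation}
Transposing $\mathcal U_t$ proves Eq.~(\ref{P3}). With $\bm A=\grad\lambda$ and Eq.~(\ref{P1}), it follows that
\begin{equation}
-\int\lambda\,\grad\cdot\bm k_I[q]=\int\lambda\Big(q-w\int q\Big)
\end{equation}
for every $\lambda\in\mathcal P$. This is Eq.~(\ref{P4}).

\section{Minimality of the Correction}
\label{appB}

We use the following standard facts~\cite{bgl}. The Hermite polynomials for the weight $w$ are complete in $L^2(w)$, with norm $\|\cdot\|_w$. One of total degree $n$ satisfies $\mathcal U_th_n=t^nh_n$ and $-\grad\cdot(w\grad h_n)=2\gamma n\,wh_n$, and the components of its gradient are Hermite polynomials of degree $n-1$. Also $\mathcal U_t^*(wh)=w\,\mathcal U_th$.

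Under the conditions stated before Eq.~(\ref{bound}), $q/w$ and its gradient belong to $L^2(w)$. By neutrality, $q/w=\sum_{n\ge1}h_n$. Since $\bm xq+\grad q/2\gamma=w\grad(q/w)/2\gamma$, Eq.~(\ref{kfield}) becomes
\begin{equation}
\bm k_I=w\sum_{n\ge1}\frac{\grad h_n}{2\gamma n},\qquad
\int\frac{|\bm k_I|^2}{w}=\sum_{n\ge1}\frac{\|h_n\|_w^2}{2\gamma n}.
\label{herm}
\end{equation}
This proves Eq.~(\ref{bound}), with equality when only $h_1$ is present.

Let $\bm k'$ be another field with the same divergence and a finite norm. By the Cauchy--Schwarz inequality, $\bm k'-\bm k_I$ is integrable against every polynomial. Being divergence-free, it integrates to zero against gradients of polynomials. By Eq.~(\ref{herm}) it is then orthogonal to $\bm k_I$ with weight $1/w$, which proves minimality.

Finally, for a polynomial $h$, Eq.~(\ref{herm}) gives $\bm k_I[-\grad\cdot(w\grad h)]=w\grad h$. Equation (\ref{P3}) then reads $\int w\,\grad h\cdot(\bm A-\grad\Lambda_I[\bm A])=0$. By density of the polynomials, $\Lambda_I[\bm A]$ minimizes $\int w|\bm A-\grad\Lambda|^2$.

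\section{Long-Distance Limit of the Shielding}
\label{appC}

Multiply $\grad\cdot\bm J=0$ by $r_\alpha$ and by $r_\alpha r_\beta$, and integrate. With $\bm{\mathcal M}=\frac12\int\bm r\times\bm J$, the results are
\begin{equation}
\int J_\alpha=0,\qquad\int r_\alpha J_\beta=\epsilon_{\alpha\beta\delta}\mathcal M_\delta .
\label{sumrules}
\end{equation}
The potential of a probe dipole at $R\bm n$ is bounded uniformly in $R$. By (iii), the region $r>R/2$ therefore contributes less than any power of $1/R$. For $r\le R/2$ and large $R$ the potential is that of a point dipole, and
\begin{equation}
\frac{\bm r-R\bm n}{|\bm r-R\bm n|^3}=-\frac{\bm n}{R^2}+\frac{\bm r-3\bm n(\bm n\cdot\bm r)}{R^3}+O\Big(\frac{r^2}{R^4}\Big).
\end{equation}
For a current with integral $\bm N$, the first term gives the field $\bm N\times\bm n/c^2R^2$ used in Sec.~\ref{results}. For $\bm J$ that term vanishes, and Eq.~(\ref{sumrules}) gives
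\begin{equation}
\int\bm J\cdot\bm A^{\bm m}=\frac{\bm m\cdot[3\bm n(\bm n\cdot\bm{\mathcal M})-\bm{\mathcal M}]}{c^2R^3}+O(R^{-4}).
\end{equation}
The same argument applies to $\partial\bm J/\partial B_\beta$. Equations (\ref{shield}) and (\ref{chi}) then yield Eq.~(\ref{pcs}).

\section{Quadratic Accuracy at Finite Temperature}
\label{appD}

We adapt the usual Rayleigh--Ritz argument to a multiplet. The many-electron Pauli or ZORA Hamiltonian $\hat H$ is a quadratic polynomial in $(\bm B,\bm m)$. Its coefficients are bounded forms in the norm
\begin{equation}
\|\Psi\|_+^2=\sum_k\big(\|\grad_k\Psi\|^2+\|(1+r_k)\Psi\|^2\big).
\end{equation}
Let $\Phi$ and $\tilde\Phi$ be orthonormal frames of the $M$ exact states and the $M$ variational states. Assume that both are twice continuously differentiable in this norm, and align them so that $Y=\Phi^\dagger\tilde\Phi$ is positive definite. Put $\Delta=\tilde\Phi-\Phi Y$. Suppose that $\Delta$ and its first and second derivatives at zero field have norms at most $\varepsilon\le\frac12$, as maps from $\mathbb C^M$.

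Since $\Phi^\dagger\Delta=0$, orthonormality gives $Y=(1-\Delta^\dagger\Delta)^{1/2}$. Since also $\hat H\Phi=\Phi\mathsf H_{\rm ex}$, the cross terms vanish in
\begin{equation}
\tilde\Phi^\dagger\hat H\tilde\Phi-\mathsf H_{\rm ex}
=(Y\mathsf H_{\rm ex}Y-\mathsf H_{\rm ex})+\Delta^\dagger\hat H\Delta .
\end{equation}
Every term on the right contains at least two factors of $\Delta$. Its derivatives through second order are therefore $O(\varepsilon^2)$, with constants independent of the basis. At fixed $T>0$ the free energy is a smooth function of the $M\times M$ matrix. Its second derivatives (\ref{shield}) and (\ref{chi}) consequently differ from the exact values for the same $M$ states by $O(\varepsilon^2)$.

\end{document}
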